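# Shape-Improving and Anisotropic Newest Vertex Bisection of Tetrahedral Grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce a variant of Newest Vertex Bisection in which tetrahedra may exchange the types 1 and 2 according to a simple schedule. It applies to every conforming initial grid and satisfies the closure estimate with a constant that does not depend on the exchanges. A greedy choice creates finitely many similarity classes and brings all but an exponentially small part of the volume to a universal shape quality. With a choice adapted to a given function, the resulting conforming grids asymptotically attain the $H^1$-error of the best anisotropic triangulations, up to a factor that depends only on the polynomial degree.

## 1. Introduction

In two dimensions Longest Edge Bisection (LEB) works on any grid, creates finitely many similarity classes and improves the grid: the share of the area covered by badly shaped triangles tends to zero [26]. It also satisfies the closure estimate of Binev, Dahmen and DeVore [5], on which the optimality theory of adaptive finite elements rests [17]. Experiments suggested that LEB is equally well behaved on tetrahedra [23]. However, Korotov [14] and Adiprasito, Kalmanovich and Solomon [1] recently showed that it can degenerate.

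Newest Vertex Bisection (NVB) [15, 18, 27] and the related method of [3, 4] never degenerate. Alkämper, Gaspoz and Klöfkorn [2] made NVB applicable to arbitrary grids. The closure estimate of [5, 25] has since been extended to such grids by Gehring [12], by Diening, Gehring and Storn [9] and by Li and Yang [16]; see [11] for geometry-independent constants.

This leaves the second goal formulated in [2], geometric quality. Under NVB every descendant is, up to a fixed factor, as badly shaped as its initial ancestor. So NVB can neither repair a grid nor follow the anisotropy of a solution. For triangles, Mirebeau and Cohen [22] proved that a greedy bisection attains the optimal anisotropic $L^q$-error of [7] for linear elements and strictly convex functions. Their grids have hanging nodes, and conformity is listed as an open problem in [8].

We present a bisection method for tetrahedra that is conforming, non-degenerate and shape-improving, and that satisfies the closure estimate. To our knowledge it is the first such method. The starting point is visible in [2, Example 2.2]: tetrahedra of the types 1 and 2 induce the same refinement edges on their faces. An element can therefore switch between these types without affecting its neighbors. In the language of [3], the flag of a planar tetrahedron becomes a free parameter.

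We show that the closure estimate holds uniformly over all scheduled switches (Theorem 2.15). Greedy switching leads to a universal shape quality in any prescribed constant metric (Theorem 3.4), and the shapes that can be reached by switching are dense (Theorem 3.7). As a consequence, conforming bisection is asymptotically as efficient as free anisotropic remeshing, up to a factor that depends only on the polynomial degree (Theorem 4.3). This needs no convexity and covers linear elements for the Poisson problem on any Lipschitz polyhedron.

## 2. Type Switching

### 2.1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded polyhedral Lipschitz domain. We use the notation of [2, 25].

**Definition 2.1 (NVB).** An element is a tetrahedron $T=[z_0,z_1,z_2,z_3]_t$ with ordered vertices and a type $t\in\{0,1,2\}$, taken modulo 3. Its *refinement edge* is $\overline{z_0z_3}$, with midpoint $m=m(T)$. Its first and second children are
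$$[z_0,m,z_1,z_2]_{t+1}\qquad\text{and}\qquad\begin{cases}[z_3,m,z_2,z_1]_1&\text{if }t=0,\\ [z_3,m,z_1,z_2]_{t+1}&\text{if }t\in\{1,2\}.\end{cases}$$
Each face has a distinguished edge, its *mark*:

- The two faces containing $\overline{z_0z_3}$ have the mark $\overline{z_0z_3}$.
- The face $\{z_0,z_1,z_2\}$ has the mark $\overline{z_0z_2}$.
- The face $\{z_1,z_2,z_3\}$ has the mark $\overline{z_1z_3}$ if $t=0$, and $\overline{z_2z_3}$ otherwise.

We call a grid *compatible* if it is conforming and every shared face has the same mark from both sides. Every conforming grid becomes compatible if all elements get type 0 and are sorted by one global ordering of the vertices [2].

**Definition 2.2 (Switch).** A *switch* changes the type of an element from 1 to 2 or from 2 to 1 and keeps the order of its vertices.

**Lemma 2.3 (Faces).** *A switch changes no mark. A bisection cuts a face only at the midpoint $m$ of its mark, and both halves are marked by the edge opposite to $m$. Uncut faces keep their marks. The new face $\{m,z_1,z_2\}$ has the same mark in both children.*

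*Proof.* This is read off from Definition 2.1. The mark of the new face is $\overline{mz_2}$ if $t=2$, and $\overline{z_1z_2}$ otherwise. ∎

### 2.2. Some Properties

A vertex of a partition *hangs* if it lies in an element without being one of its vertices. The *carrier* of a point $x\in T$ is the subsimplex of $T$ that has $x$ in its relative interior.

**Lemma 2.4 (Conformity).** *If a partition arises from a compatible grid by bisections and switches and has no hanging vertex, then it is compatible.*

*Proof.* Fix $x$ and let $\sigma_0$ be its carrier in the initial grid. By Lemma 2.3 a bisection either preserves the carrier, including its mark, or cuts it at the midpoint of a distinguished edge. Depending on the dimension, this edge is the carrier itself, its mark or its refinement edge. The new carrier and its mark are determined by the old carrier. So on all branches of elements containing $x$, the carriers run through the same sequence $\sigma_0\supset\sigma_1\supset\dots$.

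Suppose that two elements of the partition had the carriers $\sigma_i$ and $\sigma_j$ with $i<j$. Then the midpoint at which $\sigma_i$ is cut would hang in the first element. Hence carriers and marks agree at every point. The intersection of two elements is thus a convex union of common subsimplices, and so it is a common subsimplex. ∎

**Lemma 2.5 (Valence).** *For any choice of switches, a point lies in at most $2^{15}$ non-overlapping descendants of an element.*

*Proof.* Follow a branch of elements containing $x$, and let $\lambda_i$ be the barycentric coordinates of $x$. Both children contain $x$ if and only if $\lambda_0=\lambda_3$.

The case $\lambda_0=\lambda_3>0$ lowers the dimension of the carrier, so it occurs at most three times. The case $\lambda_0=\lambda_3=0$ occurs at most three times in a row, because no vertex stays in the positions $z_1,z_2$ for four consecutive elements. It cannot directly follow the case $\lambda_0\ne\lambda_3$, after which the first coordinate is $|\lambda_0-\lambda_3|>0$. So each branch forks at most $3+4\cdot3=15$ times. ∎

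We describe the shape of an element by a parallelepiped that contains it.

**Definition 2.6 (Frame and Class).** With $c=\frac12(1,1,1)$, the reference elements are
$$[0,\;e_1,\;e_1+e_2,\;e_1+e_2+e_3]_0,\qquad[0,\;c,\;e_1,\;e_1+e_2]_1,\qquad[0,\;\tfrac12(e_1+e_2),\;c,\;e_1]_2 .$$
The *frame* $B(T)$ is the matrix for which $x\mapsto z_0+B(T)x$ maps the reference element of the same type to $T$, vertex by vertex. Let $W$ be the group of the 48 signed permutation matrices. The *class* of a frame $B$ is $[B]=\{\lambda BP:\lambda>0,\ P\in W\}$.

A class corresponds to finitely many similarity classes of tetrahedra. We set
$$G=\begin{pmatrix}1&0&1\\1&0&-1\\0&1&-1\end{pmatrix},\qquad\det G=2 .$$

**Lemma 2.7 (Frames).** *Let $T$ have type $t$ and frame $B$.*

- *The children have the frames $B$ and $BP$ if $t\in\{0,1\}$, and $B/2$ and $BP/2$ if $t=2$, for some $P\in W$.*
- *A switch from 1 to 2 gives the frame $BG$. A switch from 2 to 1 gives the frame $BG^{-1}$.*

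*Proof.* It suffices to consider the reference elements. For $t=0,1,2$, the columns of $P$ for the second child are $(-e_3,-e_2,-e_1)$, $(-e_2,-e_1,e_3)$ and $(-e_1,e_2,e_3)$, respectively.

The frame of an element of type 2 has the columns $z_3-z_0$, $2z_1-z_0-z_3$ and $2(z_2-z_1)$. For the vertices of the reference element of type 1, these are the columns of $G$. ∎

So bisection preserves the class, and only switches can change it.

### 2.3. Hierarchies

To keep neighbors synchronized we organize the bisections in groups of three, as in [2, 3].

**Definition 2.8 (Round).** Let $\mathcal K$ be a compatible grid with types in $\{0,1\}$. In a *round* we bisect every element, switch an arbitrary set of the children, and then bisect all elements two more times.

We list the result for $K=[z_0,z_1,z_2,z_3]_t\in\mathcal K$. After switching, a child has the form $[x,m_1,y,z]_s$ with $m_1=m(K)$, $x\in\{z_0,z_3\}$, $\{y,z\}=\{z_1,z_2\}$ and $s\in\{1,2\}$. Its children are $[w,m_2,m_1,y]_{s+1}$ with $w\in\{x,z\}$ and $m_2=\frac12(x+z)$. With $m_3=\frac12(w+y)$, the final elements are
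$$\begin{aligned}&[w,m_3,m_2,m_1]_0,\quad[y,m_3,m_2,m_1]_0&&\text{if }s=1,\\&[w,m_3,m_2,m_1]_1,\quad[y,m_3,m_1,m_2]_1&&\text{if }s=2.\end{aligned}\tag{2.1}$$
Each of them has exactly one *old* vertex, that is, a vertex of $\mathcal K$, and it is in the first position. The mark of the opposite face always contains $m_1$.

With rounds alone, the factors $G$ and $G^{-1}$ alternate along a branch. The next operation removes this restriction. We call a vertex of a grid *leading* if it lies on the refinement edge of every element that contains it.

**Definition 2.9 (Shift).** Let $\mathcal L$ be the result of a round.

- A *forward shift* is allowed at an edge if both endpoints are leading and all elements containing the edge have type 0. It bisects these elements.
- A *backward shift* is allowed at a vertex if all elements containing it have type 1 and have it in position $z_1$. It replaces these elements by their parents $[w,m_2,m_1,y]_0$.

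Different shifts concern different elements, so any set of them can be carried out simultaneously.

**Lemma 2.10.** *A round followed by any set of shifts yields a compatible grid with types in $\{0,1\}$, in which every element has a leading vertex.*

*Proof.* The new vertices of $\mathcal L$ are midpoints of old edges. No element of $\mathcal L$ contains both ends of an old edge, so no vertex hangs. A shift inserts or removes a vertex in all elements containing it, so it creates no hanging vertex either. Lemma 2.4 gives compatibility, and the types follow from (2.1).

By (2.1) the old vertices are leading in $\mathcal L$. After the shifts, every element contains an old vertex or an endpoint of an edge of a forward shift. It remains to see that leading vertices stay leading.

A forward shift puts each leading vertex of a bisected element in position $z_0$. In a backward shift, $w$ and $y$ become the ends of the refinement edge. The vertices $m_1$ and $m_2$ were not leading, since each has position $z_2$ in one of the two siblings. ∎

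**Definition 2.11 (Hierarchy).** Let $\mathcal K_0$ be a compatible grid of $\Omega$ with types in $\{0,1\}$. A *hierarchy* is a sequence $\mathcal K_0,\mathcal K_1,\dots$ in which $\mathcal K_{k+1}$ arises from $\mathcal K_k$ by a round followed by a set of shifts.

A hierarchy defines an infinite binary forest of elements. The *grids of the hierarchy* are the conforming partitions of $\Omega$ into finitely many of these elements.

An element $T$ has *level* $k$ if it is contained in an element of $\mathcal K_k$ and is a proper ancestor of elements of $\mathcal K_{k+1}$. Then $m(T)$ is a vertex of $\mathcal K_{k+1}$ but not of $\mathcal K_k$, and we give it level $k$ as well. Each branch has two, three or four elements of every level.

**Lemma 2.12 (Contraction).** *Let $q=\frac12(2+\sqrt2)^{1/2}<1$. If an affine function has oscillation at most 1 on $K\in\mathcal K_j$, then its oscillation on a descendant $T\in\mathcal K_k$ is at most $C_0q^{k-j}$, with an absolute constant $C_0$.*

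*Proof.* On each level a branch undergoes exactly one bisection of type 2 and at most one switch. The eigenvalues of $G^\top G$ are $2$ and $2\pm\sqrt2$, so $\|G^{\pm1}\|\le2q$. Lemma 2.7 gives $\|B(K)^{-1}B(T)\|\le q^{k-j}$. ∎

### 2.4. Conforming Closure

Fix a hierarchy. The *iterative algorithm* bisects the marked elements of a grid, and then bisects elements with hanging vertices as long as there are any. All types are taken from the hierarchy.

Following the idea of [10], we describe grids by their vertices. We write $v\to w$ if $v=m(T)$ and $w=m(T')$ for an element $T$ with parent $T'$. An arrow keeps the level or lowers it by one. We write $v\Rightarrow w$ if a possibly empty path of arrows leads from $v$ to $w$. A set of non-initial vertices is *closed* if no arrow leaves it.

**Lemma 2.13.** *The grids of the hierarchy correspond, through their non-initial vertices, to the finite closed sets. For a grid with set $X$ and marked elements $\mathcal M$, the iterative algorithm terminates and returns the grid of the smallest closed set containing $X$ and $m(\mathcal M)$.*

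*Proof.* Consider a partition from the forest without hanging vertices, and suppose that $m(T)$ is one of its vertices. Then $T$ has been bisected, for otherwise $m(T)$ would hang in the element that contains $T$. So the parent of $T$ has been bisected too, and the vertex set is closed.

Conversely, let $X$ be finite and closed, and bisect exactly those $T$ with $m(T)\in X$. Suppose that $v\in X$ hangs in an element $S$. For large $k$ it is a vertex of the conforming grid $\mathcal K_k$, so $v=m(T)$ for some $T\subset S$. Then $v\Rightarrow m(S)$, so $S$ has been bisected, a contradiction. By Lemma 2.4 the partition is conforming.

Arrows do not raise the level, so the smallest closed set containing $X\cup m(\mathcal M)$ is finite. Every bisection made by the algorithm is also present in the grid of this set. Hence the algorithm stops, and by minimality it stops at this grid. ∎

Unions of closed sets are closed. So the overlay of two grids of the hierarchy is again such a grid.

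The next lemma limits the propagation of refinement within one level. Without switches and shifts, a bound of this kind was obtained by Li and Yang [16]. Let $d_k$ be the distance in the edge graph of $\mathcal K_k$.

**Lemma 2.14 (Locality).** *There is a constant $R$, depending only on $\mathcal K_0$, such that $d_{k+1}(v,w)\le R$ whenever $v\Rightarrow w$ and both vertices have level $k$.*

*Proof.* An element of $\mathcal K_k$ consists of at most 16 elements of $\mathcal K_{k+1}$. So we may assume $k\ge2$, and bounded distances carry over from each grid to the next.

A *chain* is a sequence of edges $E_0,\dots,E_r$ such that $E_{i-1}$ and $E_i$ are distinct edges of a face with mark $E_i$. In the notation of (2.1), a round bisects $\overline{z_0z_3}$, $\overline{xz}$ and $\overline{wy}$ in turn. The face $\{z_0,z_3,z\}$ has the mark $\overline{z_0z_3}$, and the face $\{x,y,z\}$ has the mark $\overline{xz}$. A vertex created by a forward shift can only be the first one of a path within its level. So, from its second vertex on, a path of level $k$ consists of the midpoints of a chain in $\mathcal K_k$. We show that such chains have bounded diameter.

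Let $\mathcal L$ be the result of the round applied to $\mathcal K_{k-1}$. A vertex inserted into $\mathcal L$ by a forward shift lies on no mark of $\mathcal K_k$, so only $E_0$ can contain it. An edge restored by a backward shift is the mark of all its faces, so it can only be $E_r$. By Lemma 2.3, $E_1,\dots,E_{r-1}$ is therefore a chain in $\mathcal L$.

The mark of any face containing $z_0$ contains $z_0$. So once an edge of this chain contains an old vertex, all later ones contain the same vertex.

Let $E_1,\dots,E_j$ be the edges without an old vertex. For $2\le i\le j$, the edges $E_{i-1}$ and $E_i$ span a face $\{m_1,m_2,m_3\}$ lying in some $K_i\in\mathcal K_{k-1}$. Its mark $E_i$ contains $m_1=m(K_i)$. For $i<j$ we have $E_i\subset K_{i+1}$, so $K_{i+1}$ contains the refinement edge of $K_i$.

By Lemma 2.10, $K_2$ has a vertex $x$ that is leading in $\mathcal K_{k-1}$. If $x\in K_i$, then $x$ lies on the refinement edge of $K_i$, and hence $x\in K_{i+1}$. So all $K_i$ contain $x$, which bounds the diameter. ∎

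**Theorem 2.15 (Closure Estimate).** *There is a constant $C$, depending only on $\mathcal K_0$, with the following property. In any hierarchy, let $\mathcal T_0=\mathcal K_0$ and let the iterative algorithm produce $\mathcal T_{l+1}$ from $\mathcal T_l$ and $\mathcal M_l\subset\mathcal T_l$. Then for all $L$*
$$\#\mathcal T_L-\#\mathcal T_0\le C\sum_{l<L}\#\mathcal M_l .$$

*Proof.* We use a charging argument in the spirit of [5, 25]. As in [11], distances are measured intrinsically.

For a vertex $u$ of level $j$, let $\varphi_u$ be the piecewise affine function on $\mathcal K_{j+1}$ with nodal values $d_{j+1}(u,\cdot)$. Let $i\ge j$. By Lemmas 2.12 and 2.14, $\varphi_u$ changes by at most $RC_0q^{i-j}$ between the ends of a path of level $i$. The ends of an arrow from level $i+1$ to level $i$ lie in one element of $\mathcal K_{i+1}$, so there the change is at most $C_0q^{i-j}$. With $A=(R+1)C_0/(1-q)$ we obtain
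$$|\varphi_u(v)-\varphi_u(w)|\le Aq^{\,l-j}\qquad\text{if }v\Rightarrow w\text{ and }w\text{ has level }l\ge j.\tag{2.2}$$

List all marked elements in chronological order as $T_1,\dots,T_n$ and put $v_i=m(T_i)$. By Lemma 2.13, the set $X$ of non-initial vertices of $\mathcal T_L$ consists of those $u$ with $v_i\Rightarrow u$ for some $i$. Define
$$\psi_i(u)=\max\bigl\{(A+1-\varphi_u(v_a))_+:\ a\le i,\ \operatorname{level}(v_a)\ge\operatorname{level}(u)\bigr\},$$
where an empty maximum is 0. By (2.2) we have $\psi_n\ge1$ on $X$.

We now bound $\sum_u(\psi_i(u)-\psi_{i-1}(u))$. Let $v_i$ have level $k$. Only vertices $u$ of level $j\le k$ with $\varphi_u(v_i)<A+1$ contribute. By Lemma 2.5 the edge graphs have uniformly bounded degree. So there are at most $C_1$ such vertices on each level, where $C_1$ depends only on $\mathcal K_0$.

For $j=k$ each of them contributes at most $A+1$. For $j<k$, let $w$ be the vertex created when the parent of $T_i$ was bisected. It has level at least $k-1$, and $v_i\to w$. Since $w$ existed when $T_i$ was marked, we also have $v_a\Rightarrow w$ for some $a<i$. This $v_a$ competes in the definition of $\psi_{i-1}(u)$. By (2.2), $u$ therefore contributes at most $2Aq^{k-1-j}$.

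Summing over $j$ and $i$ gives
$$\#X\le C_1\Bigl(A+1+\frac{2A}{1-q}\Bigr)n .$$
Elements with the same midpoint $m(T)$ do not overlap. So by Lemma 2.5 each vertex of $X$ accounts for a bounded number of bisections. ∎

## 3. Algorithm

The *neighbors* of a class $[B]$ are the classes $[BPG]$ and $[BPG^{-1}]$ with $P\in W$. We describe a *stage* of four rounds, which moves a fixed share of an element into any neighboring class.

Let $K\in\mathcal K_{4n}$ have the frame $B$, and use the coordinates $\xi=8B^{-1}(x-z_0)$. Then $K=\{8\ge\xi_1\ge\xi_2\ge\xi_3\ge0\}$ for type 0. For type 1 there is the additional condition $\xi_1+\xi_3\le8$. In both cases $K$ contains the cube
$$Z=(5,3,1)+[-1,1]^3 .$$
The *diagonals* of $Z$ are the eight segments from its center to its corners.

**Algorithm 3.1 (One stage, from $\mathcal K_{4n}$ to $\mathcal K_{4n+4}$).** For each $K\in\mathcal K_{4n}$:

1. Choose a neighbor $[BPG^{\pm1}]$ of its class as the target, or choose no target.
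2. Perform three rounds without switches.
3. If $K$ has type 0 and the target is $[BPG^{-1}]$, shift forward at the diagonals of $Z$. If $K$ has type 1 and the target is $[BPG]$, shift backward at their midpoints.
4. Perform a fourth round. Switch exactly those children that the switch takes into the target class.

All decisions inside $K$ depend only on $K$ and its target. An adaptive code therefore never has to build the grids $\mathcal K_k$.

**Lemma 3.2.** *Algorithm 3.1 defines a hierarchy. Every descendant of $K$ created in the stage has the class of $K$ or the target class. If a target is chosen, the descendants in $\mathcal K_{4n+4}$ with the target class have volume at least $2^{-11}|K|$.*

*Proof.* We work in the coordinates $\xi$. The elements of type 0 with $z_0\in2\mathbb Z^3$ and frame in $W$ form the conforming grid $\mathcal J$ of reflected Kuhn cubes.

If $K$ has type 0, then by (2.1) and Lemma 2.7 step 2 divides it into elements of $\mathcal J$. An element $K$ of type 1 is the first child of an element of type 0 with the same frame, so it is divided into children of elements of $\mathcal J$.

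The cube $Z$ consists of 48 elements $S_P\in\mathcal J$, one for each frame $P\in W$. Their vertex $z_3$ is the center of $Z$, and $z_0$ is a corner.

For type 0 the center is thus leading. The corners are leading because they are old vertices. So the forward shifts are allowed. For type 1 the midpoints of the diagonals have position $z_1$ in all their elements, so the backward shifts are allowed.

For the target $[BPG]$, the element $S_P$ is present after step 3, and its first child is switched into the target class. For the target $[BPG^{-1}]$, the first child of $S_P$ is present, and its own first child is switched. The switched element has volume at least $1/24$, whereas $|K|\le512/6$. ∎

### 3.1. Greedy Choice of the Target

Fix an invertible matrix $M$, which defines the metric $|Mx|$. The Euclidean case is $M=I$. We measure the distortion of a class by
$$Q(B)=\frac{\|MB\|_F^2}{3\,|\det MB|^{2/3}}\ge1,$$
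where $\|\cdot\|_F$ is the Frobenius norm, and we write $Q(T)=Q(B(T))$.

The inequality of arithmetic and geometric means shows that $MB$ has condition number at most $2Q(B)^{3/2}$. So if $Q(T)<3/2$, then $MT$ is the image of a reference element under a map with condition number less than 4.

We call a class *reduced* if none of its neighbors has a distortion of at most $0.99$ times its own. The *greedy choice* selects no target for a reduced class, and otherwise a neighbor with the smallest distortion. The point is that this descent has no bad local minima.

**Lemma 3.3.** *A reduced class satisfies $Q<3/2$.*

*Proof.* Replacing $B$ by $MB$, we may assume $M=I$. We may also assume $\|B\|_F=1$. Let $b_i$ be the columns of $B$ and $g_{ij}=b_i\cdot b_j$. Then
$$\|BG\|_F^2=2-2\,b_3\cdot(b_1-b_2),\qquad\|2BG^{-1}\|_F^2=2+4|b_2|^2+4\,b_2\cdot b_3,$$
and the determinant is multiplied by 2 and 4, respectively. The columns may first be permuted and their signs changed. So a reduced class satisfies
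$$2^{1/3}\bigl(1-|g_{ij}|-|g_{ik}|\bigr)>0.99,\qquad2^{-1/3}\bigl(1+2g_{ii}-2|g_{ij}|\bigr)>0.99$$
whenever $\{i,j,k\}=\{1,2,3\}$.

Order the columns so that $x=|g_{12}|\ge y=|g_{13}|\ge|g_{23}|$. Put $s=x+y$ and $\mu=0.123$. The two inequalities give
$$s\le0.215,\qquad y\le\mu,\qquad g_{11},g_{22}\ge\mu+x,\qquad g_{33}\ge\mu+y .$$

We have $\det g\ge F(g_{11},g_{22},g_{33})$, where
$$F(a,b,c)=abc-2xy^2-(a+b)y^2-cx^2 .$$
At $(\mu+x,\mu+x,\mu+y)$ its value is
$$(\mu+2x)(\mu^2+\mu y-2y^2)\ge\mu(\mu+2x)(\mu-y).$$
For larger arguments all three partial derivatives of $F$ are at least $\mu(\mu+s)$. Since $g$ has trace 1, it follows that
$$\begin{aligned}\mu^{-1}\det g&\ge(\mu+2x)(\mu-y)+(\mu+s)(1-3\mu-2x-y)\\&=\mu(1-2\mu)+s(1-3\mu-2s)-2\mu y-y(x-y)\\&\ge\mu(1-2\mu)+s(1-4\mu-2s)\\&\ge\mu(1-2\mu).\end{aligned}$$
Thus $\det g>0.0114>(2/9)^3$, and $Q=\frac13(\det g)^{-1/3}<3/2$. ∎

The following theorem is the tetrahedral counterpart of the planar results in [22, 26]. As in [22], it combines a monotone shape measure with an improvement on a fixed share of the volume.

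**Theorem 3.4 (Quality of the Greedy Hierarchy).** *For every $\mathcal K_0$ and $M$, Algorithm 3.1 with the greedy choice has the following properties.*

- *The closure estimate holds with a constant independent of $M$.*
- *The distortion never increases along a branch, and only finitely many similarity classes occur.*
- *With $\rho=1-2^{-11}/100$, we have for all $n\ge0$ and $\beta\ge1$*
$$\sum_{K\in\mathcal K_{4n},\ Q(K)\ge3/2}|K|\,Q(K)^\beta\le\rho^{\,n}\sum_{K\in\mathcal K_0}|K|\,Q(K)^\beta .$$

*Proof.* The first claim is Theorem 2.15.

Bisections preserve $Q$, and each switch multiplies it by at most $0.99$. Since $Q\ge1$, the number of switches on a branch is bounded. Each class has finitely many neighbors, which proves the second claim.

Let $\Phi_n$ be the sum of $|K|Q(K)^\beta$ over all $K\in\mathcal K_{4n}$ whose class is not reduced. Reduced classes are never changed, so Lemma 3.2 gives $\Phi_{n+1}\le\rho\,\Phi_n$. Lemma 3.3 now proves the third claim. ∎

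Since the closure constant does not depend on $M$, the anisotropy may grow with the size of the grid.

**Corollary 3.5.** *Let $\kappa$ be the condition number of $M$. The greedy hierarchy has a grid $\mathcal T$ with $\operatorname{diam}(MT)\le1$ for all $T\in\mathcal T$ and*
$$\#\mathcal T\le C\bigl(|\det M|+\kappa^\alpha\bigr).$$
*Here $\alpha$ is an absolute constant and $C$ depends only on $\mathcal K_0$.*

*Proof.* Mark the elements with $\operatorname{diam}(MT)>1$ until none is left. By Theorem 2.15 it suffices to count such elements in the forest.

Take the smallest $n$ with $\rho^n\kappa^3\le1$. The grid $\mathcal K_{4n}$ has at most $2^{16n}\#\mathcal K_0\le C\kappa^\alpha$ proper ancestors.

We have $\operatorname{diam}(MT)^3\le CQ(T)^{3/2}|\det M|\,|T|$, and each bisection halves the volume. So the tree rooted at $K\in\mathcal K_{4n}$ contains at most $CQ(K)^{3/2}|\det M|\,|K|$ elements with $\operatorname{diam}(MT)>1$.

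On $\mathcal K_0$ we have $Q\le C\kappa^2$. Theorem 3.4 therefore gives $\sum_{K\in\mathcal K_{4n}}|K|Q(K)^{3/2}\le C$. ∎

Any grid with this diameter bound needs $c|\det M|$ elements. So the count is of optimal order whenever $\kappa^\alpha\le|\det M|$. Standard NVB needs $c\|M\|^3$ elements.

### 3.2. Prescribed Targets

Let $\Gamma$ be the group generated by $W$ and $G$. The classes that can be reached from $[B]$ by passing to neighbors are the classes $[Bg]$ with $g\in\Gamma$.

**Lemma 3.6 (Density).** *The positive multiples of the elements of $\Gamma$ are dense in $GL_3(\mathbb R)$.*

*Proof.* Changing signs and permuting columns of $G$ shows that $\Gamma$ contains
$$H=\begin{pmatrix}1&1&0\\1&-1&0\\0&1&1\end{pmatrix}\qquad\text{and}\qquad H^2=\begin{pmatrix}2&0&0\\0&2&0\\1&0&1\end{pmatrix}.$$
Let $J=\operatorname{diag}(1,1,-1)$ and $U_s=I+s\,e_3e_1^\top$. Then
$$U_2=(JH^2J)^{-1}H^2,\qquad H^2U_sH^{-2}=U_{s/2}.$$
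So $U_s\in\Gamma$ for every dyadic rational $s$. Conjugating by permutations, we see that the closure of $\Gamma$ contains all elementary matrices, and these generate $SL_3(\mathbb R)$. Finally, $-I\in W$. ∎

**Theorem 3.7 (Steering).** *Let a hierarchy be given up to $\mathcal K_{4n_0}$, and choose $g_K\in\Gamma$ for each $K\in\mathcal K_{4n_0}$. Algorithm 3.1 can continue the hierarchy, using finitely many classes, so that the descendants of $K$ in $\mathcal K_{4n}$ outside the class $[B(K)g_K]$ have a total volume that decays exponentially in $n$.*

*Proof.* For each $K$ fix a shortest sequence of neighboring classes from $[B(K)]$ to $[B(K)g_K]$. A descendant targets the next class in this sequence, and it has no target once it has arrived.

Let $r(T)$ be the number of steps that remain for $T$. By Lemma 3.2, each stage multiplies the sum of $|T|\,2^{r(T)}$ over the elements with $r(T)>0$ by at most $1-2^{-12}$. ∎

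In particular, any grid can be bisected so that almost all of its volume is filled by subdivided Kuhn cubes that are as close to perfect as we wish.

## 4. Anisotropic Approximation

Fix a degree $p\ge1$ and put $1/\tau=p/3+1/2$. For $u\in H^1(\Omega)$ and a conforming grid $\mathcal T$, let
$$e(u,\mathcal T)=\min_v\|\nabla(u-v)\|_{L^2(\Omega)} .$$
The minimum is taken over the continuous piecewise polynomials of degree $p$. If $u\in H^1_0(\Omega)$, we require them to vanish on $\partial\Omega$. In that case $e(u,\mathcal T)$ is the Galerkin error for the Poisson problem.

Inserting $p$ vectors into a symmetric $(p+1)$-linear form $D$ leaves a vector. Following Mirebeau [20, 21], we use the shape function
$$\Lambda(D)=\inf_{\det(b_1,b_2,b_3)=1}\Bigl(\sum_{j_1,\dots,j_p=1}^3\bigl|D[b_{j_1},\dots,b_{j_p}]\bigr|^2\Bigr)^{1/2}.\tag{4.1}$$
For $p=1$ it equals $\sqrt3\,|\det D|^{1/3}$.

Let $I_T$ denote Lagrange interpolation of degree $p$, and let $\pi$ be a polynomial with $D^{p+1}\pi=D$. We set
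$$\|D\|_B=\max_T\,|T|^{-1/\tau}\|\nabla(\pi-I_T\pi)\|_{L^2(T)},$$
where $T$ runs through the elements of type 0 with frames $BP$, $P\in W$. This is a norm in $D$. It is continuous in $B$ and depends only on the class $[B]$.

**Lemma 4.1.** *We have $\inf_B\|D\|_B\le C_p\Lambda(D)$.*

*Proof.* The sum in (4.1) does not change if $B=(b_1,b_2,b_3)$ is multiplied from the right by an orthogonal matrix. So we may take $B$ with orthogonal columns.

The reference element of type 0 has an edge parallel to each $e_i$. Projection along this edge maps its Lagrange nodes to those of a triangle. So if a polynomial does not depend on $x_i$, neither does its interpolant.

On polynomials $v$ of degree $p+1$, the map $v\mapsto\partial_i(v-Iv)$ therefore vanishes whenever $D^p\partial_iv=0$. Hence $|\partial_i(v-Iv)|\le C_p|D^p\partial_iv|$ on the reference element.

Apply this to $v=\pi\circ B$, divide by $|b_i|$ and sum the squares. By orthogonality, $|\nabla(\pi-I_T\pi)|^2$ is bounded by a multiple of the sum in (4.1). The same holds for $BP$. ∎

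The use of invariant theory in the next lemma is also due to Mirebeau [20, 21].

**Lemma 4.2.** *There is a continuous function $\tilde\Lambda$ with $c_p\Lambda\le\tilde\Lambda\le C_p\Lambda$.*

*Proof.* Let $SL_3$ act on the first $p$ arguments of multilinear forms. Then $\Lambda(D)=|D_0|$, where $D_0$ is a shortest element in the closure of the real orbit of $D$.

By Hilbert's theorem, the polynomial invariants of $SL_3(\mathbb C)$ have finitely many homogeneous generators $f_i$ of degrees $n_i>0$. Put $\tilde\Lambda=\max_i|f_i|^{1/n_i}$. Then $\tilde\Lambda(D)=\tilde\Lambda(D_0)\le C_p|D_0|$.

By minimality, $\langle XD_0,D_0\rangle=0$ for all real traceless $X$, and hence for all complex ones. The Kempf–Ness theorem [13] states that a vector with this property has a closed complex orbit. Invariants separate closed orbits, so $\tilde\Lambda>0$ on the compact set of unit vectors with this property. This gives $\tilde\Lambda(D_0)\ge c_p|D_0|$. ∎

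**Theorem 4.3 (Optimality among all Triangulations).** *Let $u\in W^{p+1,\sigma}(\Omega)$ with $\sigma>\tau$ and $\sigma\ge1$, and put $\mathcal A(u)=\|\Lambda(D^{p+1}u)\|_{L^\tau(\Omega)}$. The following holds with constants $c_p,C_p>0$ that depend only on $p$.*

*(a) For every $\mathcal K_0$ and $\varepsilon>0$ there is a hierarchy with finitely many similarity classes that has grids $\mathcal T_N$ with $\#\mathcal T_N\le N$ and*
$$\limsup_{N\to\infty}N^{p/3}e(u,\mathcal T_N)\le C_p\mathcal A(u)+\varepsilon .$$

*(b) Let in addition $u$ be of class $C^{p+1}$ in the interior of $\Omega$. Then any triangulations $\mathcal T_N$ with $\#\mathcal T_N\le N$ and maximal diameter tending to zero satisfy*
$$\liminf_{N\to\infty}N^{p/3}e(u,\mathcal T_N)\ge c_p\mathcal A(u).$$

*Proof.* Write $D(x)=D^{p+1}u(x)$. Since $\tau\le6/5$, we may assume $\sigma\le2$. Steps 1–4 prove (a), and Step 5 proves (b).

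*Step 1: the hierarchy.* Enumerate $\Gamma=\{g_1,g_2,\dots\}$, and let $B_0(x)$ be the frame of the initial element containing $x$. By Lemmas 3.6 and 4.1, $\min_{i\le j}\|D(x)\|_{B_0(x)g_i}$ decreases, as $j\to\infty$, to a limit of at most $C_p\Lambda(D(x))$. By dominated convergence there is a measurable index $i(x)$ with finitely many values such that
$$\int_\Omega\|D(x)\|^\tau_{B_0(x)g_{i(x)}}\,dx<(C_p\mathcal A(u))^\tau+\varepsilon .$$

Perform $n_0$ stages without targets. For large $n_0$, a change on a set of arbitrarily small measure makes $i(x)$ constant on the elements of $\mathcal K_{4n_0}$. The inequality is preserved, since $|D|^\tau$ is integrable.

Now apply Theorem 3.7. Only finitely many classes occur, and the volume outside the desired classes tends to zero. So after finitely many stages, the frame $B(x)$ of the element containing $x$ satisfies
$$\int_\Omega\|D(x)\|_{B(x)}^\tau\,dx<\mathcal I:=(C_p\mathcal A(u))^\tau+\varepsilon .\tag{4.2}$$
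From then on we use neither switches nor shifts. This fixes the hierarchy. Below, $C_*$ denotes constants that depend only on it and on $p$.

*Step 2: the smooth part.* Split $u=u_1+u_2$ with $u_1\in C^\infty(\overline\Omega)$ and $|u_2|_{W^{p+1,\sigma}}\le\eta$. For small $\eta$, (4.2) holds for $u_1$ as well. So for some large $k$ there are numbers $f_K$, $K\in\mathcal K_k$, with
$$f_K>\max_{x\in K}\|D^{p+1}u_1(x)\|_{B(K)},\qquad\sum_K|K|f_K^\tau\le\mathcal I .$$

Let $\delta>0$ be small. Constants in $O(\cdot)$ may depend on everything except $\delta$. Refine each $K$ uniformly until, for the first time, its descendants $T$ have type 0 and $|T|f_K^\tau\le\delta$. This gives a partition $\mathcal P$ with $\#\mathcal P\le8\mathcal I/\delta$, which is conforming inside each $K$. By Taylor's theorem, for small $\delta$,
$$\|\nabla(u_1-I_Tu_1)\|_{L^2(T)}\le\delta^{1/\tau}\qquad\text{for }T\in\mathcal P.\tag{4.3}$$
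On all further descendants the same holds with $C_*\delta^{1/\tau}$. This follows from shape regularity and the equivalence of the finitely many norms $\|\cdot\|_{B(K)}$.

Let $\mathcal T'$ be the coarsest grid of the hierarchy that refines $\mathcal P$. We claim that
$$\#(\mathcal T'\setminus\mathcal P)=O(\delta^{-2/3}).$$
The levels in $\mathcal P$ are $\frac13\log_2(1/\delta)+O(1)$, and arrows do not raise levels. So each $T\in\mathcal P$ is divided into $O(1)$ elements of $\mathcal T'$.

If $T\subset K$ is divided at all, then $v\Rightarrow m(T)$ for a vertex $v$ of $\mathcal P$. Elements of $\mathcal K_l$ have diameter $O(2^{-l})$, so by Lemma 2.14 this path stays within distance $O(\delta^{1/3})$ of $T$.

The path cannot lie entirely in the interior of $K$. Indeed, $\mathcal P$ has no hanging vertices there, so the first argument of Lemma 2.13 would make $m(T)$ a vertex of $\mathcal P$, which would then hang in $T$. Hence $T$ is within distance $O(\delta^{1/3})$ of $\partial K$, and the claim follows.

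*Step 3: the remainder.* We use the thresholding argument of [6]. Put
$$\gamma=1/\tau-1/\sigma>0,\qquad a(T)=|T|^\gamma|u_2|_{W^{p+1,\sigma}(T)}.$$
Starting from $\mathcal K_0$, mark the elements with $a(T)>\delta^{1/\tau}$ until none is left.

Among the elements obtained by exactly $j$ bisections, at most
$$C_*\min\bigl\{2^j,\ (\eta\,\delta^{-1/\tau})^\sigma\,2^{-j\gamma\sigma}\bigr\}$$
can be marked. Since $\sigma/(1+\gamma\sigma)=\tau$, the sum over $j$ is at most $C_*\eta^\tau/\delta$. By Theorem 2.15 the final grid $\mathcal T''$ satisfies $\#\mathcal T''\le\#\mathcal K_0+C_*\eta^\tau/\delta$.

*Step 4: the overlay.* Let $\mathcal T$ be the overlay of $\mathcal T'$ and $\mathcal T''$. Then
$$\#(\mathcal T\setminus\mathcal P)\le C_*\eta^\tau/\delta+O(\delta^{-2/3}).$$
Let $I$ and $\Pi$ be the Lagrange and Scott–Zhang [24] operators on $\mathcal T$, and put $v=Iu_1+\Pi u_2$. As $\sigma\le2$, the sum of the $a(T)^2$ does not increase under refinement. The standard local error estimate for $\Pi$ thus gives
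$$\|\nabla(u_2-\Pi u_2)\|_{L^2}^2\le C_*\sum_{T\in\mathcal T}a(T)^2\le C_*\,\#\mathcal T''\,\delta^{2/\tau}.\tag{4.4}$$

If $u\in H^1_0(\Omega)$, then $v=Iu_1-\Pi u_1$ on $\partial\Omega$. So the boundary nodal values of $v$ are $O(h^{p+1})$, where $h=O(\delta^{1/3})$ is the local mesh size. The sum of $h^2$ over the boundary nodes is bounded. Setting these values to zero therefore changes $v$ by a function whose squared $H^1$-seminorm is
$$O(\delta^{(2p+1)/3})=o(\delta^{2/\tau-1}).$$

Choose $\eta$ so small that all the terms $C_*\eta^\tau$ together are less than $\mathcal I$. For small $\delta$, (4.3) and (4.4) then give
$$\#\mathcal T\le9\mathcal I/\delta,\qquad e(u,\mathcal T)^2\le27\,\mathcal I\,\delta^{2/\tau-1}.$$
With $\delta=9\mathcal I/N$ we get $N^{p/3}e(u,\mathcal T)\le\sqrt3\,(9\mathcal I)^{1/\tau}$. Since $\varepsilon$ was arbitrary, this proves (a).

*Step 5: the lower bound.* Let $\Phi$ be an affine map from a fixed tetrahedron $\hat T$ onto $T\in\mathcal T_N$, with linear part $(b_1,b_2,b_3)$. Fix a smooth function $\phi\ge0$ with integral 1 and support in the interior of $\hat T$, and put $D_T=\int_{\hat T}(D\circ\Phi)\,\phi$. For a polynomial $v$ of degree $p$, integration by parts gives
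$$D_T[b_{j_1},\dots,b_{j_p}]=(-1)^p\int_{\hat T}\bigl(\nabla(u-v)\bigr)\circ\Phi\;\,\partial_{j_1}\cdots\partial_{j_p}\phi .$$
Hence $|T|^{1/\tau}\Lambda(D_T)\le C_p\|\nabla(u-v)\|_{L^2(T)}$. By Hölder's inequality,
$$\sum_{T\in\mathcal T_N}|T|\,\Lambda(D_T)^\tau\le C_p\bigl(N^{p/3}e(u,\mathcal T_N)\bigr)^\tau .$$
For $x\in\Omega$ and $x\in T\in\mathcal T_N$ we have $D_T\to D(x)$ as $N\to\infty$. Lemma 4.2 and Fatou's lemma prove (b). ∎

**Remark 4.4.** Part (b) assumes neither shape regularity nor nestedness. If $\mathcal A(u)>0$, the choice $\varepsilon=\mathcal A(u)$ in (a) makes the two bounds match up to a factor that depends only on $p$. Successive overlays of the grids $\mathcal T_{2^j}$ form a nested sequence that loses at most a further factor $2^{p/3}$.

Standard NVB does not satisfy (a). For $u=x_1^{p+1}$ we have $\mathcal A(u)=0$, but the identity in Step 5 gives $e(u,\mathcal T_N)\ge cN^{-p/3}$ on any shape regular family.

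**Remark 4.5.** For $p=1$ we have $\tau=6/5$. The solution of the Poisson problem with smooth right-hand side and zero boundary values on a Lipschitz polyhedron is smooth in the interior and lies in $W^{2,4/3}(\Omega)$ [19]. So both parts of Theorem 4.3 apply to it, with $\mathcal A(u)=\sqrt3\,\bigl\||\det D^2u|^{1/3}\bigr\|_{L^{6/5}}$.

## 5. Summary and Outlook

We have shown that switching between the types 1 and 2 gives NVB control over the shape of its tetrahedra, while conformity, the overlay property and the closure estimate are retained. The greedy choice provides the non-degeneracy that LEB lacks in three dimensions, together with an improvement of the grid. Prescribed targets give asymptotically optimal anisotropic grids.

The proven factor $\rho$ is very close to 1, and the exponent $\alpha$ is accordingly large. We have not optimized them or tested the method numerically. The hierarchy in Theorem 4.3 is chosen using $D^{p+1}u$, and an a posteriori choice remains to be found.

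We do not know whether the closure estimate survives if switches are allowed without any schedule. The case of four or more dimensions is also open, because our construction rests on a coincidence of face marks that is specific to tetrahedra.
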